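\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{center}
{\bf\Large A short proof of the splitting of the quandle homotopy invariant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $X$ be a connected quandle of type $t$, with associated group $G$ and rack space $BX$. Nosaka showed that, when $H_3(G)$ is finitely generated, cyclic branched coverings and the Hurewicz map identify $\pi_2(BX)$ with $H_3(G)\oplus H_2(BX)$ at every prime not dividing $t$. We derive this theorem from one four-dimensional bordism, which shows that the branched covering map composed with the transgression is multiplication by $t$. The argument is integral and needs no finiteness assumption.
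\end{abstract}

\begin{center}
quandle, rack space, branched covering, bordism, group homology
\end{center}

\section{Introduction.}

Quandles are algebraic systems modelled on conjugation, and they serve as sets of colors for link diagrams. The cocycle invariants of \cite{CJKLS} count colorings with weights, much as the Dijkgraaf--Witten invariant \cite{DW} of a closed $3$-manifold $M$ counts homomorphisms $f\colon\pi_1(M)\to G$ with weights that depend on $f_*[M]\in H_3(G)$. The weight of a coloring depends only on its class in $\pi_2(BX)$, where $BX$ is the rack space of Fenn, Rourke and Sanderson \cite{FRS1,FRS2}. Nosaka \cite{N2} related the two kinds of invariants by computing this homotopy group.

His theorem involves two notions. A quandle $(X,\lhd)$ is \emph{connected} if the permutations $\bullet\lhd y$ generate a transitive group. Its \emph{type} is the least $t>0$ such that the $t$-th power of each of these permutations is the identity; every finite quandle has finite type. Put $G=\pi_1(BX)$. The $t$-fold cyclic branched covering of a colored link carries a map to $K(G,1)$, and its fundamental class gives a homomorphism $\Theta_X\colon\pi_2(BX)\to H_3(G)$. Let $\HH_X$ be the Hurewicz map.

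\begin{thm}[Theorem \ref{main}]\label{intro}
Let $X$ be a connected quandle of finite type $t$. Then
\[
\Theta_X\oplus\HH_X\colon\ \pi_2(BX)\lra H_3(G)\oplus H_2(BX)
\]
has kernel annihilated by $t$ and cokernel annihilated by $t^2$. In particular, it is an isomorphism after localization at any prime that does not divide $t$.
\end{thm}

\noindent
The last sentence is the main theorem of \cite{N2} (Theorems 1.1 and 3.5 there), where $X$ is assumed finite or $H_3(G)$ finitely generated. We also prove the version stated there for the group $\Pi_2(X)$ of colored links and the quandle homology $H_2^Q(X)$.

The proof rests on the identity
\begin{equation}\label{key}
\Theta_X\circ\tau=t\cdot\mathrm{id}_{H_3(G)},
\end{equation}
where $\tau\colon H_3(G)\to\pi_2(BX)$ is the transgression. Here is the picture. Represent $\alpha\in H_3(G)$ by a map $f$ from a $3$-manifold $M$. Outside a ball, $f$ is described by a colored surface diagram, whose trace on the boundary sphere is a link diagram representing $\tau(\alpha)$. Lift the diagram to an embedded surface in $M\times\mathbb{R}$. Below this surface one sees $f$, above it the trivial homomorphism, and at its edge the link. The $t$-fold covering branched along the surface is therefore a bordism that equates $\Theta_X\tau(\alpha)$ with $t\alpha$.

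Let us compare this with earlier work. The proof in \cite[\S6]{N2} first invokes the theorem of \cite{N3} that $H_n(BX)\to H_n(G)$ is annihilated by $t$ for $n=2,3$. It then passes to the universal quandle covering, deloops the universal cover of the rack space, and realizes a relative bordism group by connected sums and cables of links. Finite generation finally turns a surjection into a bijection. None of these steps is used here. Recently Nosaka extended the annihilation theorem to all degrees by a chain homotopy \cite{N4}; this makes $\tau$ injective away from $t$, but does not by itself give the splitting. He has also built a loop space model of $BX$ and localized it at primes not dividing the order of a point stabilizer \cite{N5}. We know of no other proof of the splitting by $\Theta_X$.

Several ingredients are borrowed. The map $\Theta_X$ and the use of the exact sequence \eqref{P} come from \cite{N2}, with precursors in \cite{HN,Kab}. The proof in \cite[\S4]{N2} that $\Theta_X$ is well defined uses a branched covering of $S^3\times[0,1]$, and our bordism extends that construction to diagrams in arbitrary $3$-manifolds. The dictionary between maps, diagrams and codimension two links is that of \cite{FRS2}. Apart from textbook topology, it is the only result that the proof quotes.

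Section \ref{review} recalls this dictionary, and Section \ref{results} defines $\Theta_X$ and states the results. Section \ref{proof} contains the proofs. Section \ref{example} shows by an example that the primes dividing $t$ have to be excluded.

\medskip\noindent
{\bf Conventional notation.} Homology has integer coefficients, and $I=[0,1]$. Manifolds are smooth, compact and oriented, and corners are rounded. We write $BG$ for $K(G,1)$, and use the same letter for a homomorphism $\pi_1(Y)\to G$ and a map $Y\to BG$ inducing it. Throughout, $X$ is a connected quandle of finite type $t$.

\section{Review of quandles and the rack space}\label{review}

\subsection{Review of quandles}

A \emph{quandle} is a set $X$ with an operation $\lhd$ such that each $\bullet\lhd y$ is an automorphism of $(X,\lhd)$ fixing $y$. Its \emph{associated group} is
\[
G=\As(X)=\langle\, e_x\ (x\in X)\mid e_xe_y=e_ye_{x\lhd y}\ (x,y\in X)\,\rangle .
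\]
Since $X$ is connected, the $e_x$ are all conjugate, so the abelianization is the map $\varepsilon\colon G\to\Z$ with $\varepsilon(e_x)=1$. Put $K=\Ker(\varepsilon)$. Since $X$ has type $t$, the element $e_y^t$ commutes with every $e_x$. Conjugate central elements are equal, so the central element
\[
z:=e_y^t
\]
does not depend on $y$. As $\varepsilon(z)=t$, the subgroup $G_t:=\varepsilon^{-1}(t\Z)$ of index $t$ is the product $K\times\langle z\rangle$. We will compare two homomorphisms, the inclusion and the projection to $K$:
\[
j,\rho\colon G_t\lra G,\qquad j(kz^n)=kz^n,\qquad \rho(kz^n)=k\qquad(k\in K).
\]

\subsection{Review; colored diagrams and the rack space}\label{diagrams}

The \emph{rack space} $BX$ has one $n$-cube for each $(x_1,\dots,x_n)\in X^n$. The two faces of this cube in the $i$-th direction are
\[
(x_1,\dots,x_{i-1},x_{i+1},\dots,x_n)\quad\text{and}\quad(x_1\lhd x_i,\dots,x_{i-1}\lhd x_i,x_{i+1},\dots,x_n).
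\]
Thus $\pi_1(BX)=G$. The second quandle homology $H_2^Q(X)$ is the quotient of $H_2(BX)$ by the classes of the squares $(x,x)$.

Let $N$ be a manifold of dimension $2$ or $3$. A \emph{colored diagram} $D$ in $N$ is a properly immersed, cooriented, self-transverse hypersurface whose sheets are consistently ordered by height at the multiple points. Each sheet is cut where it passes under another, and the pieces are colored by elements of $X$. The rule is that a sheet colored $x$ continues with color $x\lhd y$ when it passes under a sheet colored $y$ in the direction of the coorientation of the latter. For $N=S^2$ this is an ordinary $X$-colored link diagram.

A colored diagram defines a map $g_D\colon N\to BX$. It sends the complement of a neighborhood of $D$ to the vertex, and the normal $k$-cube at a $k$-fold point to the $k$-cube of $BX$ named by the colors there. In particular, $(g_D)_*$ sends a loop to the word in the $e_x^{\pm1}$ read from the sheets that it crosses.

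\begin{thm}[Fenn--Rourke--Sanderson]\label{FRS}
\begin{enumerate}
\item[\rm(i)] Every map $N\to BX$ is homotopic to some $g_D$. If it is already given by a diagram on $\partial N$, the homotopy can be taken relative to $\partial N$.
\item[\rm(ii)] The group $\pi_1(BX)$ acts trivially on $\pi_2(BX)$.
\item[\rm(iii)] The assignment $D\mapsto[g_D]$ identifies $\pi_2(BX)$ with the group, under disjoint union, of colored diagrams on $S^2$ modulo the second and third Reidemeister moves and the concordance moves (saddles, and births and deaths of circles).
\end{enumerate}
\end{thm}

\noindent
Part (i) is transversality with respect to the midplanes of the cubes \cite[\S\S2--3]{FRS2}. For (ii) and (iii), see \cite[Proposition 5.2 and \S4]{FRS2}.

The group $\Pi_2(X)$ is obtained by allowing the first Reidemeister move as well. A saddle move splits a curl off as a diagram with one crossing. So, if $J\subset\pi_2(BX)$ is the subgroup generated by the one-crossing diagrams, then $\Pi_2(X)=\pi_2(BX)/J$. The Hurewicz map $\HH_X$ sends a diagram to the signed sum of the squares $(x,y)$ at its crossings, and a one-crossing diagram colored $x$ to $\pm(x,x)$. Hence $H_2^Q(X)=H_2(BX)/\HH_X(J)$, and the induced map $\HH_X\colon\Pi_2(X)\to H_2^Q(X)$ is the one used in \cite{N2}.

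\subsection{Review; the Wirtinger homomorphism}\label{wirt}

Lifting the sheets of a colored diagram $D\subset N$ according to their heights gives a proper submanifold $F\subset N\times(0,1)$ of codimension two. The coorientation and the vertical direction trivialize its normal bundle. Given a generic loop in $(N\times I)\setminus F$, write down $e_x^{\pm1}$ each time it passes under a sheet of $F$ colored $x$, with the sign given by the coorientation. A generic homotopy changes this word by free cancellations and, when the loop moves below a double point of $D$, by a relation $e_xe_y=e_ye_{x\lhd y}$. We obtain the \emph{Wirtinger homomorphism}
\[
\Gamma\colon\pi_1\bigl((N\times I)\setminus F\bigr)\lra G .
\]
It sends every meridian to a conjugate of some $e_x$. A loop in $N\times\{0\}$ passes under every sheet whose projection it meets, and a loop in $N\times\{1\}$ passes under none. Therefore
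\begin{equation}\label{ends}
\Gamma\text{ restricts to }(g_D)_*\text{ on }N\times\{0\},\text{ and is trivial on }N\times\{1\}.
\end{equation}

\section{Results on the TH-map}\label{results}

\subsection{The homomorphism $\Theta_X$}\label{theta}

Let $W$ be a connected manifold and $F\subset W$ a proper framed submanifold of codimension two, possibly empty, with exterior $E$. Let $\Gamma\colon\pi_1(E)\to G$ send every meridian to a conjugate of some $e_x$. Pulling back the $t$-sheeted covering $j\colon BG_t\to BG$ along $\Gamma$ gives a covering $\widetilde E\to E$ and a map $\widetilde\Gamma\colon\widetilde E\to BG_t$. The preimage of a meridian is a single circle, on which $\widetilde\Gamma$ takes the value $z$. Filling these circles with discs produces the $t$-fold cyclic covering $\widehat W$ of $W$ branched along $F$. Since $\rho(z)=1$, the map $\rho\circ\widetilde\Gamma$ extends, uniquely up to homotopy, to
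\[
\theta\colon\widehat W\lra BG .
\]
The construction commutes with restriction to the components of $\partial W$.

Now let $D$ be a colored diagram on $S^2$, with lift $L\subset S^2\times I$. Cap off both ends with balls to get $S^3$, oriented so that the lower ball induces the given orientation of $S^2$. Apply the construction to $L\subset S^3$ and its Wirtinger homomorphism. Writing $\widehat C_L$ for the branched covering, we set
\[
\Theta_X(D):=\theta_*[\widehat C_L]\in H_3(G).
\]
This is the class defined in \cite[\S4]{N2}. Indeed, if $\gamma_i$ is the Wirtinger generator of an arc colored $x_i$, then $\theta$ sends the Reidemeister--Schreier generator $\gamma_0^{s-1}\gamma_i\gamma_0^{-s}$ to $e_{x_0}^{s-1}e_{x_i}e_{x_0}^{-s}$, which is the formula given there.

\begin{thm}[{cf.\ \cite[Theorem 3.1]{N2}}]\label{welldef}
The assignment $D\mapsto\Theta_X(D)$ defines a homomorphism $\pi_2(BX)\to H_3(G)$, which factors through $\Pi_2(X)$.
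\end{thm}

\subsection{The main theorem}

Following \cite{N2}, we call $\Theta_X\oplus\HH_X$ the \emph{TH-map}.

\begin{thm}\label{main}
Let $X$ be a connected quandle of finite type $t$. Each of the TH-maps
\[
\pi_2(BX)\lra H_3(G)\oplus H_2(BX),\qquad \Pi_2(X)\lra H_3(G)\oplus H_2^Q(X)
\]
has kernel annihilated by $t$ and cokernel annihilated by $t^2$. Hence both are isomorphisms after localization at any prime that does not divide $t$.
\end{thm}

\noindent
Thus, away from $t$, the class of a colored link is determined by the class of its branched covering together with its quandle $2$-cycle. For finite $X$, summing over colorings gives the interpretation of the quandle homotopy invariant found in \cite{N2}.

\section{Proof of Theorems \ref{welldef} and \ref{main}}\label{proof}

\subsection{Reduction to a bordism formula}

Construct $BG$ from $BX$ by attaching cells of dimension at least $3$. The relative Hurewicz theorem and Theorem \ref{FRS}(ii) give
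\[
H_3(BG,BX)\cong\pi_3(BG,BX)\cong\pi_2(BX).
\]
So the homology sequence of the pair becomes Hopf's exact sequence
\begin{equation}\label{P}
H_3(G)\xrightarrow{\ \tau\ }\pi_2(BX)\xrightarrow{\ \HH_X\ }H_2(BX)\lra H_2(G)\lra0 .
\end{equation}
Dividing the two middle terms by $J$ and $\HH_X(J)$ gives the exact sequence
\begin{equation}\label{PQ}
H_3(G)\xrightarrow{\ \tau\ }\Pi_2(X)\xrightarrow{\ \HH_X\ }H_2^Q(X)\lra H_2(G)\lra0 .
\end{equation}
We deduce both theorems from the next two statements, which are proved in \S\ref{tori} and \S\ref{bordism}.

\begin{lem}\label{H2}
We have $tH_2(G)=0$, and the maps $j_*,\rho_*\colon H_3(G_t)\to H_3(G)$ are equal.
\end{lem}

\begin{prop}\label{formula}
Let $M$ be a closed connected $3$-manifold, and let $N$ be the complement of the interiors of disjoint balls $B_1,\dots,B_k\subset M$. Let $f\colon M\to BG$ be a map whose restriction to $N$ is $g_D$ for a colored diagram $D$. Let $D_i$ be the trace of $D$ on the sphere $\partial B_i$, oriented as the boundary of $B_i$. Then
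\[
\Theta_X(D_1)+\dots+\Theta_X(D_k)=t\,f_*[M].
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{welldef}]
Let $D_1,\dots,D_k$ be diagrams on $S^2$ with $\sum[g_{D_i}]=0$ in $\pi_2(BX)$. Then the $g_{D_i}$ extend to a map into $BX$ from the complement $N$ of $k$ balls in $S^3$. By Theorem \ref{FRS}(i), we may take this map to be $g_D$ for some diagram $D$. Since $BG$ is aspherical, $g_D$ extends to $f\colon S^3\to BG$, and $f_*[S^3]=0$. Proposition \ref{formula} gives $\sum\Theta_X(D_i)=0$.

The case $k=2$ shows that $\Theta_X(D_1)$ depends only on $[g_{D_1}]$ and changes sign with it. The case $k=3$ then gives additivity. Finally, a one-crossing diagram represents the unknot, whose branched covering is $S^3$. Hence $\Theta_X(J)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove \eqref{key}. The group $H_3(G)$ is generated by classes $\alpha=f_*[M]$, where $M$ is a closed connected $3$-manifold and $f\colon M\to BG$ \cite{Tho}. Let $N$ be the complement of the interior of one ball $B_1\subset M$. Then $N$ is homotopy equivalent to a $2$-complex, so after a homotopy $f(N)\subset BX$. By Theorem \ref{FRS}(i), we may further assume $f|_N=g_D$. The image of $\alpha$ in $H_3(BG,BX)$ is $f_*[B_1,\partial B_1]$, whence $\tau(\alpha)=[f|_{\partial B_1}]=[g_{D_1}]$. Proposition \ref{formula} now reads $\Theta_X\tau(\alpha)=t\alpha$.

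The rest applies equally to \eqref{P} and \eqref{PQ}. If $\xi$ lies in the kernel of the TH-map, then $\xi=\tau(\alpha)$ for some $\alpha$, and $t\alpha=\Theta_X(\xi)=0$. Hence $t\xi=0$. Next, let $(\alpha,\beta)$ be any element of the target. Since $tH_2(G)=0$, there is $\xi$ with $\HH_X(\xi)=t\beta$. By \eqref{key}, the TH-map sends
\[
t\xi+\tau\bigl(t\alpha-\Theta_X(\xi)\bigr)
\]
to $(t^2\alpha,t^2\beta)$.
\end{proof}

\subsection{The second homology of $G$}\label{tori}

The equality $tH_2(G)=0$ was first proved in \cite[Theorem 2.1]{N3}. We obtain it from the known fact that the second homology of a group with a Wirtinger presentation is generated by tori (see \cite{Kuz,AT}), whose proof we include. Multiplication by the central element $z$ is also used in \cite{N4}.

For commuting $g_1,\dots,g_n\in G$, let $g_1\wedge\dots\wedge g_n\in H_n(G)$ be the class of the corresponding $n$-torus. As a Pontryagin product, it is multilinear and alternating on each abelian subgroup \cite[\S\S V.5--V.6]{Bro}. For $\beta\in H_n(G)$, let $\beta\cdot z\in H_{n+1}(G)$ be the image of $\beta\times[z]$ under the multiplication homomorphism $G\times\langle z\rangle\to G$. Thus $(g_1\wedge\dots\wedge g_n)\cdot z=g_1\wedge\dots\wedge g_n\wedge z$.

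\begin{proof}[Proof of Lemma \ref{H2}]
Represent $\beta\in H_2(G)$ by a map from a closed connected surface $N$. Since $BX$ contains the $2$-skeleton of $BG$, we may assume that the map is $g_D$ for some diagram $D$. Let $F\subset N\times I$ be the lifted link. The boundary of its exterior consists of $N\times\{0\}$, $N\times\{1\}$ and tori, and its total class under $\Gamma$ is zero. By \eqref{ends}, the first two components contribute $\pm\beta$ and $0$. On each torus the meridian goes to some $e_x$. Hence $H_2(G)$ is generated by classes $g\wedge e_x$, where $g$ commutes with $e_x$.

Since $z=e_x^t$, and $[g]=\varepsilon(g)[e_x]$ in $H_1(G)$, these generators satisfy
\[
t\,(g\wedge e_x)=g\wedge z=[g]\cdot z=\varepsilon(g)\,e_x\wedge e_x^t=0,
\qquad
(g\wedge e_x)\cdot z=g\wedge e_x\wedge e_x^t=0 .
\]
Therefore $tH_2(G)=0$ and $H_2(G)\cdot z=0$.

By the K\"unneth formula, $H_3(G_t)=H_3(K)\oplus\bigl(H_2(K)\times[z]\bigr)$. The maps $j_*$ and $\rho_*$ agree on the first summand. On the second, $\rho_*$ vanishes because $\rho(z)=1$, and $j_*$ vanishes because it takes values in $H_2(G)\cdot z$.
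\end{proof}

\subsection{The branched covering as a bordism}\label{bordism}

\begin{proof}[Proof of Proposition \ref{formula}]
Let $F\subset N\times I$ be the surface lifting $D$, with Wirtinger homomorphism $\Gamma$. Consider the $4$-manifold
\[
W=\bigl(M\times[-1,2]\bigr)\setminus\bigcup_{i=1}^k\mathrm{int}(B_i\times I)\ \supset\ N\times I .
\]
It is an oriented bordism from $M\times\{-1\}$ to the union of $M\times\{2\}$ and the $3$-spheres $S_i=\partial(B_i\times I)$. Here $S_i$ is oriented so that its lower ball $B_i\times\{0\}$ has the orientation of $M$, as in \S\ref{theta}. The surface $F$ is proper in $W$. It misses both copies of $M$, and it meets $S_i$ in the link $L_i$ of the diagram $D_i$.

Up to homotopy, $W\setminus F$ is $(N\times I)\setminus F$ with the $3$-cells $B_i\times\{0,1\}$ attached. So $\Gamma$ is a homomorphism on $\pi_1(W\setminus F)$. By construction it restricts on $S_i\setminus L_i$ to the Wirtinger homomorphism of $D_i$. By \eqref{ends}, it restricts to $f_*$ on $M\times\{-1\}$ and is trivial on $M\times\{2\}$.

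Form the branched covering $\widehat W$ and the map $\theta\colon\widehat W\to BG$ of \S\ref{theta}. Over $S_i$ we get $\widehat C_{L_i}$, whose class is $\Theta_X(D_i)$. Over $M\times\{-1\}$ we get an unbranched $t$-sheeted covering $\widetilde M\to M$, with a map $\widetilde f\colon\widetilde M\to BG_t$ lying over $f$. By Lemma \ref{H2}, its class is
\[
\theta_*[\widetilde M]=\rho_*\widetilde f_*[\widetilde M]=j_*\widetilde f_*[\widetilde M]=t\,f_*[M].
\]
Over $M\times\{2\}$ the same computation, with the trivial homomorphism in place of $f$, gives $0$. Since $\theta_*[\partial\widehat W]=0$, we conclude that $t\,f_*[M]=\sum_i\Theta_X(D_i)$.
\end{proof}

\section{Example; primes dividing the type}\label{example}

The identity \eqref{key} also shows what is lost at the primes dividing $t$. Since $\Ker(\HH_X)$ is the image of $\tau$, a pair $(\alpha,0)$ lies in the image of the TH-map if and only if $\alpha\in tH_3(G)$.

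For example, let $X$ be the quandle of the six $4$-cycles in $\mathfrak S_4$, which has type $4$. Here $K$ is the binary tetrahedral group \cite[Lemma 4.10]{N1}, so $H_2(K)=0$ and $H_3(K)\cong\Z/24$. By the Wang sequence of $G=K\rtimes\Z$, the group $H_3(G)$ is the cokernel of $\sigma-1$ for an automorphism $\sigma$ of $\Z/24$. It therefore has even order, and the image of the TH-map does not contain $H_3(G)\oplus0$. For this quandle, the conclusion disagrees with the integral statement on quandles of order at most $8$ in \cite[\S7.3]{N2}. That statement is not part of the main theorem.

\end{document}
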